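\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\oD}{\omega\cdot D_\varphi}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Optimal reducibility for the Camassa--Holm equation]{Reducibility of the linearized Camassa--Holm equation outside a set of frequencies of optimal size}
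\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the linear systems that arise from linearizing the dispersive Camassa--Holm equation, with quasi-linear Hamiltonian perturbations, at a quasi-periodic function of size $\ep$. We prove that they are symplectically reducible to diagonal systems with purely imaginary spectrum for all frequency vectors outside a set of measure $O(\ep)$, and that this order is optimal. No parity is assumed, and we determine exactly the linear dispersion laws for which the result holds. The earlier theorem of Wu, Fu and Qu gives $O(\ep^{1/3})$, for even coefficients and a restricted range of dispersion laws. The proof reduces the system inside most of the elliptic resonance zones, which the second Melnikov conditions would remove.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the quasi-periodically forced linear system
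\begin{equation}\label{sys}
\psi_t=J\Big(\big(m_0+a_0(\omega t,x)\big)\psi+\partial_x\big((m_2+a_2(\omega t,x))\psi_x\big)\Big),\qquad J=(1-\partial_{xx})^{-1}\partial_x .
\end{equation}
Here $\psi$ has zero mean in $x\in\T=\R/2\pi\Z$, the numbers $m_0,m_2$ are real, and $a_0,a_2$ are small real functions on $\T^{\nu+1}$. The frequency vector $\omega$ lies in $\Omega=[L,2L]^\nu$, where $\nu\ge1$ and $L>0$. We ask for how many $\omega$ a quasi-periodic change of variables turns \eqref{sys} into a stable diagonal system with constant coefficients.

Reducibility of quasi-periodic systems was first studied for ODEs, see \cite{El} and its references. For PDEs we mention \cite{BG,EK}. When the perturbation has the same order as the unperturbed operator, the standard method is that of Baldi, Berti and Montalto \cite{BBM}: one makes the leading coefficients constant and then runs a KAM scheme. For asymptotically linear dispersion laws it has been applied to transport equations \cite{FGMP,BLM}, to the Degasperis--Procesi equation \cite{FGP1,FGP2}, and to the Klein--Gordon equation \cite{BFPT}. For a pure transport equation with a perturbation of size $\ep$, the excluded frequencies have measure $O(\ep)$ \cite{FGMP}. With dispersion the known bounds are weaker. The smallness conditions in \cite{FGP1} and \cite{BFPT} lead to $O(\ep^{2/5})$ and $O(\ep^{2/7})$.

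The dispersive Camassa--Holm (CH) equation \cite{CH}, with a quasi-linear Hamiltonian perturbation, is
\begin{equation}\label{ch}
u_t=J\nabla H(u),\qquad H(u)=\int_\T\big(3u^2+u_x^2+u^3+uu_x^2+f(u,u_x)\big)\,dx,
\end{equation}
where $f$ is smooth and vanishes to order at least three at the origin. The symplectic form is $\int_\T(J^{-1}u)v\,dx$. Linearization at $u=\ep\mathfrak J(\omega t,x)$ gives \eqref{sys} with
\begin{equation}\label{chcoef}
m_0=6,\quad m_2=-2,\quad a_0=6u-2u_{xx}+f_{uu}-\partial_x(f_{uu_x}),\quad a_2=-2u-f_{u_xu_x}.
\end{equation}
The operator associated with \eqref{sys} is
\begin{equation}\label{L}
\cL=\omega\cdot\partial_\vp-J\circ\big(m_0+a_0+\partial_x\circ(m_2+a_2)\partial_x\big).
\end{equation}
Wu, Fu and Qu \cite[Theorem 1.2]{WFQ} proved that $\cL$ is reducible, with purely imaginary spectrum, under three assumptions:
\begin{itemize}
\item $a_0,a_2$ are even functions of size $\ep$;
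\item $m_2<0$ and $-m_2\le m_0<-5m_2$;
\item $\gamma$ and $\ep\gamma^{-1-\kappa}$ are small for some $\kappa>1$.
\end{itemize}
The excluded set has measure $O(\gamma^{\min\{1,\kappa-1\}})$, which is at best $O(\ep^{1/3})$. We know of no later improvement for \eqref{L}. In this paper we drop the first assumption and replace the other two by optimal ones.

For $p=(l,j)\in\Z^\nu\times\Z$ put $|l|=\sum|l_i|$, $|p|=\max\{|l|,|j|\}$ and $\langle p\rangle=1+|p|$. Let $\|a\|_s^2=\sum\langle p\rangle^{2s}|\hat a(p)|^2$. If $a$ depends on $\omega\in\cO\subset\Omega$, put
\[
\|a\|_s^{\gamma,\cO}=\sup_{\omega}\|a(\omega)\|_s+\gamma\sup_{\omega\ne\omega'}\frac{\|a(\omega)-a(\omega')\|_{s-1}}{|\omega-\omega'|}.
\]
We write $H_0^s$ for Sobolev spaces of functions with zero mean in $x$. Our assumptions are the following.

\smallskip
(H1) $m_2\neq0$, and $m_0/m_2$ does not belong to the discrete set
\[
\mathcal K=\Big\{jk+\frac{(j-k)^2}{1+jk}:\ j,k\in\Z,\ j,k\ge1\Big\}\subset[1,\infty).
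\]

(H2) $a_0,a_2$ are real valued, and $\|a_0\|_s^{\gamma,\cO},\|a_2\|_s^{\gamma,\cO}<\infty$ for all $s$.

\begin{defi}
$\cL$ is \emph{elliptically reducible} at $\omega$ if there are real symplectic maps $\Upsilon(\vp)$, $\vp\in\T^\nu$, with the following properties. For every $s\ge0$, $\Upsilon^{\pm1}$ are bounded on $H^s_0(\T^{\nu+1})$, and on $H_0^s(\T)$ uniformly in $\vp$. Moreover
\[
\Upsilon^{-1}\cL\Upsilon=\omega\cdot\partial_\vp+\diag_{j\ne0}(\ii d_j^\infty),\qquad d_j^\infty=-d_{-j}^\infty\in\R .
\]
\end{defi}

For the CH equation our result reads as follows.

\begin{thm}\label{thm1}
There are $\bar s$ and $C$, depending only on $\nu,L,f$, with the following property. Let $\mathfrak J\in C^\infty(\T^{\nu+1},\R)$, $\|\mathfrak J\|_{\bar s}\le1$ and $0<\ep<1$. Then the linearization of \eqref{ch} at $\ep\mathfrak J(\omega t,x)$ is elliptically reducible for all $\omega\in\Omega$ outside a set of measure at most $C\ep$.
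\end{thm}

\begin{cor}\label{cor}
For these $\omega$ and every $s\ge0$, the solutions of the linearized equation satisfy $\sup_{t\in\R}\|\psi(t)\|_{H^s}\le C'\|\psi(0)\|_{H^s}$, with $C'$ independent of $\psi(0)\in H_0^s(\T)$.
\end{cor}

Theorem \ref{thm1} is a special case of the main theorem.

\begin{thm}[Reducibility]\label{thm2}
Assume {\rm(H1)}. There are $s_*,\theta,C>0$, depending only on $\nu,L,m_0,m_2$, with the following property. Let $\cO\subset\Omega$ be compact, let $\gamma\in(0,1)$, and assume {\rm(H2)} and
\begin{equation}\label{small}
\|a_0\|_{s_*}^{\gamma,\cO}+\|a_2\|_{s_*}^{\gamma,\cO}\le\theta\gamma .
\end{equation}
Then there is a Borel set $\cO_\infty\subset\cO$ with
\[
|\cO\setminus\cO_\infty|\le C\gamma
\]
such that $\cL$ is elliptically reducible at every $\omega\in\cO_\infty$. For each such $\omega$ one has $d_j^\infty=mj+O(1/|j|)$ as $|j|\to\infty$, where $|m-m_2|\le C\theta\gamma$. If $a_0,a_2$ are even in $(\vp,x)$, then $\Upsilon$ can be chosen reversibility preserving, that is, mapping even functions to even ones and odd functions to odd ones.
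\end{thm}

Neither the measure estimate nor (H1) can be improved, even for even coefficients that do not depend on $\omega$.

\begin{thm}[Optimality]\label{thm3}
Let $\ep>0$ be small.

{\rm(1)} Let $m_2\ne0$. There are $(l,h)\in\Z^{\nu+1}$ and $c>0$, independent of $\ep$, with the following property. For $a_2=\ep\cos(l\cdot\vp+hx)$ and any smooth $a_0$, the operator $\cL$ fails to be elliptically reducible on a subset of $\Omega$ of measure at least $c\ep$.

{\rm(2)} If {\rm(H1)} fails, there are even trigonometric polynomials $g_0(x),g_2(x)$ such that, for $a_i=\ep g_i$, the operator $\cL$ is not elliptically reducible at any $\omega$.
\end{thm}

By \eqref{chcoef} with $f=0$, part (1) shows that Theorem \ref{thm1} is optimal too. Our transformations are in general far from the identity. We do not claim for them the tame estimates, or the Lipschitz dependence on $\omega$ and $\mathfrak J$, that \cite{WFQ} obtains under its stronger smallness condition. We also make no attempt to compute $s_*$.

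We now describe the ideas and the plan of the paper. The unperturbed frequencies are
\begin{equation}\label{dj}
d_j=m_2j-(m_0+m_2)\frac{j}{1+j^2}.
\end{equation}
Modes near $j$ are coupled with strength $\ep|j|$. If $m_0+m_2\ne0$, the resulting resonance zones with $|j|\le\ep^{-1/4}$ have total width of order $\ep^{1/2}$. So we cannot afford to remove them. As in Krein's theory \cite{YS}, we distinguish resonances between modes of opposite sign, which may cause instability, from resonances between modes of equal sign. Condition (H1) says that $m_2\ne0$ and that $d_j\ne d_k$ when $jk<0$.

Section 2 introduces symplectic coordinates and three elementary lemmas.

In Section 3 we make the leading coefficient constant by the straightening theorem of \cite{FGMP}. The change of variable used in \cite{WFQ} is not symplectic, which is why parity is needed there. After a Fourier multiplier, the symplectic form becomes the standard form on $H^{1/2}$ modulo constants, and circle diffeomorphisms are known to preserve that form, see \cite{NS}.

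In Section 4 we diagonalize the operator for one $\omega$ at a time. We construct a resonant normal form with smooth cut-offs of the divisors, as is done in spectral theory \cite{PS}. Outside a set of double resonances, this normal form splits into time-periodic systems, to which Floquet's theorem applies. Keeping simple resonances and discarding double ones is also the strategy of \cite{BC} for invariant tori. The removal of resonances by transformations far from the identity follows \cite{El}, and KAM schemes with Hermitian blocks appear in \cite{EK}.

In Section 5 we estimate the excluded set. Our eigenvalues need not be continuous in $\omega$. We therefore state the non-resonance conditions in terms of approximate eigenvectors, and count resonant frequencies by a rank argument. The merely Lipschitz dependence of $a_i$ on $\omega$ is handled by the weak type estimate of \cite{CPSZ}.

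Theorem \ref{thm3} is proved in the appendix.

\section{Preliminaries}

In Sections 2--5 we assume (H1), (H2) and \eqref{small}, and we put $\ep=\theta\gamma$. Whitney's linear extension operator for Lipschitz functions increases the norms of $a_i$ by a factor depending only on $\nu$. So we may take $\cO=\Omega$. We may also take $\gamma$ small, since otherwise $\cO_\infty=\emptyset$ will do.

Constants $C,c>0$ depend only on $\nu,L,m_0,m_2$ and on their subscripts. In particular they do not depend on $\theta,\gamma,s_*$. We shall impose finitely many upper bounds on $\theta<1$ and finitely many lower bounds on $s_*$.

\subsection{Symplectic coordinates}
Write $\psi=\sum_{j\ne0}b_jz_je^{\ii jx}$ with $b_j=(|j|/(1+j^2))^{1/2}$. Functions of $(\vp,x)$ become sequences on the set of \emph{sites} $\Gamma=\Z^\nu\times(\Z\setminus\{0\})$. We denote by $e_p$ the standard basis of $\ell^2(\Gamma)$, and by $\|\cdot\|$ both the norm and the operator norm. Let $D_\vp$, $D$ and $\sigma$ be multiplication by $l$, $j$ and $\sigma_j=\operatorname{sign}j$.

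A \emph{matrix} is a family of operators $A(\vp)$ with Fourier coefficients $A_j^k(l)$. The entry $A_j^k(l)$ joins the sites $(l+l',j)$ and $(l',k)$, and its \emph{length} is $|(l,j-k)|$. Put
\[
[u,v]=\langle\sigma u,v\rangle_{\ell^2},\qquad A^\dagger=\sigma A^*\sigma .
\]
On real functions of $x$, $[\cdot,\cdot]$ is a constant multiple of the symplectic form. An operator is \emph{real} if it commutes with the reflection $u_p\mapsto\overline{u_{-p}}$. We call $A$ \emph{Hamiltonian} if $A^\dagger=A$ and $\ii A$ is real. We call a matrix $U$ \emph{symplectic} if it is real and $U^\dagger=U^{-1}$. In these coordinates $\cL=\ii K$, where $K$ is the Hamiltonian operator
\begin{equation}\label{K}
\begin{gathered}
K=K_0+V,\qquad K_0=\oD+\diag d_j,\\
V_j^k(l)=\sigma_jb_jb_k\big(jk\,\hat a_2(l,j-k)-\hat a_0(l,j-k)\big).
\end{gathered}
\end{equation}
By \eqref{small},
\begin{equation}\label{V}
|V_j^k(l)|\le\ep|jk|^{1/2}\langle l,j-k\rangle^{-s_*}.
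\end{equation}

Fix $j_0\ge1$ such that, for $j>j_0$, the sequence $d_j/m_2$ is strictly increasing and larger than $\max_{|k|\le j_0}|d_k/m_2|$. We divide $\Z\setminus\{0\}$ into finitely many \emph{classes}: the sets $\{j>j_0\}$ and $\{j<-j_0\}$, and the level sets of $d_j$ in $\{0<|j|\le j_0\}$. For $j,k\ge1$, the equation $d_j=d_{-k}$ is equivalent to $m_0/m_2=jk+(j-k)^2/(1+jk)$. So by (H1) the sign $\sigma_j$ is constant on each class. For different classes $\alpha,\alpha'$,
\begin{equation}\label{sep}
d_j-d_k\ \text{has constant sign and}\ |d_j-d_k|\ge c(|j|+|k|)\quad\text{on }\alpha\times\alpha' .
\end{equation}
On $\alpha\times\alpha'$ we also have $\max\{|j|,|k|\}\le|j-k|+j_0$. Distinct values of $d_j$ differ by at least $c$.

Let $P_\alpha$ be the projection on the sites with $j\in\alpha$. An operator \emph{preserves classes} if it commutes with every $P_\alpha$. In that case $A^\dagger=A^*$.

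\subsection{Norms and three lemmas}
For $s\ge0$ put
\[
|A|_s=\sum_{l,h}\langle l,h\rangle^s\sup_{j-k=h}|jk|^{1/4}|A_j^k(l)| .
\]
We adjoin the identity by setting $|\lambda I+A|_s=|\lambda|+|A|_s$, and call a matrix \emph{smooth} if all these norms are finite. We have $\|A\|\le|A|_0$, $|A^\dagger|_s=|A|_s$, $|A|_s^2\le|A|_0|A|_{2s}$, and
\[
|AB|_s\le|A|_s|B|_s,\qquad |A_1\cdots A_n|_s\le n^s\sum_i|A_i|_s\prod_{i'\ne i}|A_{i'}|_0 .
\]
For $p\in\Z^{\nu+1}$ we define the moment $\mm_p(u)=\|\langle\,\cdot-p\rangle u\|$. It satisfies $\mm_p(Au)\le|A|_1\mm_p(u)$.

The letter $\Lambda$ always denotes a matrix $\diag\lambda_j$ with $\lambda_j=-\lambda_{-j}\in\R$, and we write $E_{(l,j)}=\omega\cdot l+\lambda_j$.

\begin{lemma}[Homological equation]\label{lie}
Let $R$ be smooth and Hamiltonian. Let $\cN$ be a set of triples $(l,j,k)$ that is invariant under $(l,j,k)\mapsto(-l,k,j)$ and $(l,j,k)\mapsto(-l,-j,-k)$. Suppose that $|\omega\cdot l+\lambda_j-\lambda_k|\ge g>|R|_0$ on $\cN$. Let $R^\cN$ be the part of $R$ on $\cN$, and put
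\[
X_j^k(l)=-(R^\cN)_j^k(l)/(\omega\cdot l+\lambda_j-\lambda_k)\quad\text{on }\cN,\qquad X_j^k(l)=0\quad\text{elsewhere}.
\]
Then $e^X$ is symplectic, $|X|_s\le g^{-1}|R^\cN|_s$, and
\[
e^{-X}(\oD+\Lambda+R)e^X=\oD+\Lambda+R-R^\cN+R',\qquad |R'|_s\le C_s\big(|X|_s|R|_0+|X|_0|R|_s\big).
\]
\end{lemma}

\begin{proof}
The matrix $\ii X$ is Hamiltonian, $|X|_0\le1$, and $[\oD+\Lambda,X]=-R^\cN$. Hence
\[
R'=\int_0^1e^{-tX}[R-(1-t)R^\cN,X]e^{tX}dt,
\]
and the product estimates apply.
\end{proof}

Given $r$ and $\rho$, we \emph{link} two sites if $|p-p'|\le r$ and $|E_p-E_{p'}|\le\rho$. The connected components are the \emph{$(r,\rho)$-clusters}. They are permuted by translations in $l$ and by $p\mapsto-p$.

\begin{lemma}[Clusters]\label{clu}
Consider the sites whose $j$ lies in a symmetric set of at most $n$ integers. Suppose that $|\omega\cdot l|>n\rho$ for $0<|l|\le nr$.

{\rm(1)} Each cluster contains at most one site with a given $j$. Its diameter is at most $nr$, and $E_p$ varies on it by at most $n\rho$.

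{\rm(2)} Suppose that $\sigma$ is constant on each cluster. Choose a unitary matrix on one cluster from each translation orbit of clusters with $\sigma=1$. These matrices extend to a symplectic matrix that leaves every cluster invariant.
\end{lemma}

\begin{proof}
A shortest chain of links between two distinct sites with the same $j$ has at most $n$ links. It would give $0<|l|\le nr$ with $|\omega\cdot l|\le n\rho$, so there is no such chain. Thus clusters have at most $n$ sites, and (1) follows. In particular translations act freely on clusters. For (2), extend by translation and reflection.
\end{proof}

\begin{lemma}[Separation of classes]\label{riesz}
On a set of $n$ sites, let $A$ be Hermitian and preserve classes. Suppose that its spectra on different classes are at distance at least $g$. If $B^\dagger=B$ and $\|B\|\le cg/n$, there is $G$ with $G^\dagger=G^{-1}$ and $\|G-I\|\le Cn\|B\|/g$ such that $G^{-1}(A+B)G$ preserves classes. The construction commutes with translations and with the reflection.
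\end{lemma}

\begin{proof}
Take the union of the discs of radius $g/3$ about the eigenvalues of $A$ on the class $\alpha$. Let $P'_\alpha$ be the Riesz projection of $A+B$ for this set. Then $(P'_\alpha)^\dagger=P'_\alpha$ and $\|P'_\alpha-P_\alpha\|\le Cn\|B\|/g$. Put $Y=\sum P'_\alpha P_\alpha$. We have $P'_\alpha Y=YP_\alpha$, and $Y^\dagger Y$ preserves classes. Take $G=Y(Y^\dagger Y)^{-1/2}$, defined by the binomial series.
\end{proof}

\section{Regularization}

In this section we make the leading coefficient constant by a symplectic map. Put $\tau=\nu+3$. We use the following result of Feola, Giuliani, Montalto and Procesi; see also \cite[Proposition 3.2]{WFQ}.

\begin{prop}[Straightening theorem {\cite[Section 3]{FGMP}}]\label{str}
There are $s',\theta'>0$ such that the following holds if $\|a_2\|_{s'}^{\gamma,\Omega}\le\theta'\gamma$. There is $m:\Omega\to\R$ with $\sup|m-m_2|+\gamma\Lip m\le C\|a_2\|_{s'}^{\gamma,\Omega}$. On the set
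\begin{equation}\label{O1}
\cO_1=\big\{\omega\in\Omega:\ |\omega\cdot l+m(\omega)j|>2\gamma|(l,j)|^{-\tau}\ \text{for all }(l,j)\in\Z^{\nu+1}\setminus\{0\}\big\}
\end{equation}
there is a real function $\beta(\vp,x)$ such that
\[
\omega\cdot\partial_\vp\beta+(m_2+a_2)(1+\beta_x)=m,\qquad
\|\beta\|_s^{\gamma,\cO_1}\le C_s\gamma^{-1}\|a_2\|^{\gamma,\Omega}_{s+2\tau+4}\quad(s\ge s').
\]
If $a_2$ is even, then $\beta$ is odd.
\end{prop}

\begin{thm}[Regularization]\label{reg}
For $\omega\in\cO_1$ there is a symplectic $\cA$ such that
\[
\hat K:=\cA^{-1}K\cA=\oD+mD+R .
\]
If $s_*$ is large in terms of $s\ge-1/2$ and the multi-index $\mu$, then
\begin{gather}
|jk|^{1/2}|R_j^k(l)|\le C_s(|m_0+m_2|+\ep)\langle l,j-k\rangle^{-s},\label{R1}\\
\big\||D|^s(\partial_\vp^\mu\cA^{\pm1})|D|^{-s-|\mu|}\big\|\le C_{s,\mu}.\label{A1}
\end{gather}
For all other $s,\mu$ these bounds hold with constants that depend on $a_0,a_2,\gamma$. In particular $R$ is smooth. Moreover, in operator norm,
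\begin{equation}\label{R2}
\sup_{\cO_1}\|R\|+\Lip_{\cO_1}R\le C(1+|m_0+m_2|\gamma^{-1}).
\end{equation}
Finally, if $|k|>4j_0$ and $j$ is not in the class of $k$, then
\begin{equation}\label{A2}
\sup_\vp|\cA_j^k(\vp)|\le C(|j|+|k|)^{-4}.
\end{equation}
\end{thm}

\begin{proof}
Identify $z$ with the function $w=\sum|j|^{-1/2}z_je^{\ii jx}$, taken modulo constants. For fixed $\vp$,
\[
[z,z']=\frac1{2\pi\ii}\int_\T\overline{w'}\,dw .
\]
Since $|\beta_x|\le1/2$, the map $(\cA w)(x)=w(x+\beta(\vp,x))$ is symplectic. The chain rule and interpolation give \eqref{A1}. Its entries are
\[
\cA_j^k(\vp)=\frac{|j/k|^{1/2}}{2\pi}\int_\T e^{\ii k(x+\beta)-\ii jx}dx .
\]
In the situation of \eqref{A2} the derivative of the phase is at least $c(|j|+|k|)$ in modulus, so \eqref{A2} follows by integration by parts.

Let $T$ be the Fourier multiplier $(1+j^{-2})^{-1/2}$. We let $T$ and $D^{-1}$ vanish on constants. In the variable $w$, formula \eqref{K} becomes
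\begin{equation}\label{w}
\begin{gathered}
K=\oD+(m_2+a_2)D+R^0,\\
R^0=T\big((m_2+a_2)D-D^{-1}(m_0+a_0)\big)T-(m_2+a_2)D .
\end{gathered}
\end{equation}
Since $T-I$ has order $-2$, $R^0$ is a pseudo-differential operator of order $-1$. It annihilates constants and is affine in $(a_0,a_2)$. For $a_0=a_2=0$ it equals $-(m_0+m_2)D(1+D^2)^{-1}$. The equation for $\beta$ now gives the formula for $\hat K$, with $R=\cA^{-1}R^0\cA$.

We have
\[
\cA\partial_x\cA^{-1}=(1+\beta_x)^{-1}\partial_x,\qquad
\cA\partial_{\vp_i}\cA^{-1}=\partial_{\vp_i}-\beta_{\vp_i}(1+\beta_x)^{-1}\partial_x .
\]
Commutators with these vector fields preserve the $\vp$-dependent pseudo-differential operators of order $-1$. So every iterated commutator of $R$ with $\partial_x$ and $\partial_{\vp_i}$ maps $L^2_x$ to $H^1_x$ with norm $O(|m_0+m_2|+\ep)$, uniformly in $\vp$. Taking entries and returning to $z$ gives \eqref{R1}.

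For \eqref{R2}, join $\beta(\omega)$ to $\beta(\omega')$ by a segment $\beta_t$. The $t$-derivative of $\cA_t^{-1}R^0\cA_t$ is $\cA_t^{-1}[R^0,\xi_t\partial_x]\cA_t$, where
\[
\xi_t=\dot\beta_t/(1+\partial_x\beta_t)=O(\theta\gamma^{-1}|\omega-\omega'|).
\]
Also $\Lip R^0\le C\theta$. Both operators have order $-1$ and so are bounded on $H^{1/2}_x$. This gives \eqref{R2}.
\end{proof}

\section{Diagonalization}

We first define the set $\cO_\infty$. We then show that a sufficiently good approximate diagonalization can be completed, and finally we construct one.

\subsection{Non-resonance conditions}
Put
\[
\kappa=4\nu+10,\qquad\tau_1=3\nu+10,\qquad\tau_2=8\nu+10,\qquad M_0=C_0(1+|m_0+m_2|\gamma^{-1}),
\]
\[
\eta=\ep^{2/3},\quad N=\ep^{-\delta},\quad\bar N=N^{\nu+5},\quad J_0=\ep^{-1/4},\quad J_1=\ep^{-12},\quad J_2=\ep^{-13}.
\]
The large constant $C_0$ is fixed in Lemma \ref{m2}. The number $\delta>0$ is small and depends only on $\nu$. It has to satisfy finitely many inequalities of the form $N^{C}\le\ep^{-c}$, in which $C,c$ depend only on $\nu$.

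Fix a smooth even $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Define the truncated operator
\[
K^\chi=K_0+\chi(D/J_2)V\chi(D/J_2).
\]

\begin{defi}
Vectors $u,u'$ are \emph{$\rho$-resonant} for an operator $A$ if, for some $\lambda\in\R$, both $\|(A-\lambda)u\|$ and $\|(A-\lambda)u'\|$ are less than $\rho$. A vector $u$ is \emph{pure of class $\alpha$} if
\[
\tfrac12\le\|u\|\le2,\qquad\||D|^{1/2}(I-P_\alpha)u\|\le\theta_0 .
\]
Here $\theta_0\le1/4$ depends only on $m_0,m_2$ and is fixed in Lemma \ref{m3}.
\end{defi}

We put $\cO_\infty=\cO_2\cap\cO_3\cap\cO_4$, where the three sets are defined as follows.

\smallskip
$\cO_2$ consists of the $\omega\in\cO_1$ with the following property. Let $p=(l,j)$ and $p'=(0,k)$ be sites with $r:=|p-p'|\ge M_0^\kappa$ and $|j|,|k|\le r^{2\tau+1}$. Then no vectors $u,u'$ with
\begin{equation}\label{O2}
|[u,u]|=|[u',u']|=1,\qquad\mm_p(u),\ \mm_{p'}(u')\le r^{1/\kappa}
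\end{equation}
are $\gamma r^{-\tau_1}$-resonant for $\hat K$.

\smallskip
$\cO_3$ consists of the $\omega\in\Omega$ with the following property. For every integer $Q\ge1$, no pure vectors $u,u'$ of different classes with $\mm_0(u),\mm_0(u')\le Q$ are $\gamma Q^{-\tau_2}$-resonant for $K$ or for $K^\chi$.

\smallskip
$\cO_4$ consists of the $\omega\in\Omega$ for which the system
\begin{equation}\label{O4}
|\omega\cdot l+d_{k+h}-d_k|\le\bar N\eta,\qquad|\omega\cdot l'+d_{k+h'}-d_k|\le\bar N\eta
\end{equation}
has no integer solution with $l,l'$ linearly independent and $|(l,h)|,|(l',h')|\le\bar N$. Note that $k$ is the same in both inequalities.

\smallskip
We use $\cO_3$ in the following form. Let $u,u'$ be as in its definition and let $K'$ be $K$ or $K^\chi$. For real $\lambda,\lambda'$,
\begin{equation}\label{gap}
\|(K'-\lambda)u\|,\ \|(K'-\lambda')u'\|\le\tfrac14\gamma Q^{-\tau_2}\quad\Longrightarrow\quad|\lambda-\lambda'|>\tfrac14\gamma Q^{-\tau_2}.
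\end{equation}

\subsection{Iterative reduction}
Put $\tau'=\tau_1+1$ and $\beta_0=(\kappa+2)\tau_2+1$.

\begin{lemma}\label{mel}
Let $\omega\in\cO_2$, $P\ge M_0$ and $r\ge P^\kappa$. Let $U$ be symplectic, with
\[
U^{-1}\hat KU=\oD+\Lambda+R_0,\qquad|U|_1\le P,\qquad|\lambda_j-mj|\le\gamma P|j|^{-1/2}.
\]

{\rm(1)} If $0<|(l,j-k)|\le r$ and $\max\{|j|,|k|\}>r^{2\tau+1}$, then $|\omega\cdot l+\lambda_j-\lambda_k|\ge\gamma r^{-\tau}$.

{\rm(2)} If $|(l,j-k)|=r$ and $|R_0|_0\le\gamma r^{-\tau'}$, then $|\omega\cdot l+\lambda_j-\lambda_k|\ge\gamma r^{-\tau'}$.
\end{lemma}

\begin{proof}
In (1) both $|j|$ and $|k|$ exceed $r^{2\tau+1}/2$. By \eqref{O1} the divisor is at least $2\gamma r^{-\tau}-3\gamma Pr^{-\tau-1/2}\ge\gamma r^{-\tau}$.

In (2) we may therefore assume $|j|,|k|\le r^{2\tau+1}$. The vectors $Ue_{(l,j)}$ and $Ue_{(0,k)}$ satisfy \eqref{O2}. If the conclusion failed, $\hat K-\lambda_k$ would map both to vectors of norm at most $2P\gamma r^{-\tau'}<\gamma r^{-\tau_1}$. This contradicts $\omega\in\cO_2$.
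\end{proof}

\begin{prop}[Iterative reduction]\label{kam}
There are $s_1,\beta_1$, depending only on $\nu$, with the following property. Let $\omega\in\cO_2$ and $M\ge M_0$. Let $U$ be smooth and symplectic, with $U^{-1}\hat KU=\oD+\Lambda+R_0$. Assume that
\begin{gather}
|U|_1\le M,\qquad|\lambda_j-mj|\le\gamma M|j|^{-1/2},\qquad|R_0|_{s_1}\le\gamma M^{-\beta_1},\label{k1}\\
|\omega\cdot l+\lambda_j-\lambda_k|>\gamma M^{-\beta_0}\quad\text{whenever }jk<0,\ |(l,j-k)|\le M^\kappa.\label{k2}
\end{gather}
Then there is a smooth symplectic $U_\infty$ with $U_\infty^{-1}\hat KU_\infty=\oD+\Lambda_\infty$.
\end{prop}

\begin{proof}
In this proof the exponents $C$ depend only on $\nu$.

\emph{The clusters.} Take the $(r,\rho)$-clusters of $\oD+\Lambda$ with $r=M^\kappa$ and $\rho=\gamma M^{-b}$, where $b\ge\beta_0$ is large in terms of $\nu$. By Lemma \ref{mel}(1), a site that is linked to another one has $|j|\le r^{2\tau+1}$. By \eqref{O1}, Lemma \ref{clu} applies to these sites. By \eqref{k2}, $\sigma$ is constant on each cluster. We keep these clusters throughout the iteration.

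Let $\mathcal G$ be the group of symplectic matrices that leave each cluster invariant and are the identity on the clusters with one site. It is a finite product of unitary groups, and $|W|_s\le M^{C(s+1)}$ for $W\in\mathcal G$. Fix a power $P=M^C$ such that $P\ge2M|W|_1$ for all $W\in\mathcal G$.

Let $s_1=3\tau'+4$, let $N_0$ be a large power of $M$, and put $N_n=N_0^{(3/2)^n}$. We choose $\beta_1$ last, so that $M^{-\beta_1}\le N_0^{-2\tau'-2}$. For sites in different clusters,
\begin{equation}\label{short}
|E_p-E_{p'}|\ge2\gamma/N_0\qquad\text{if }|p-p'|\le P^\kappa .
\end{equation}
For $|p-p'|\le M^\kappa$ this follows from the definition of the clusters. In the remaining range it follows from Lemma \ref{mel}(2), applied with $M$ in place of $P$.

\emph{The induction.} We construct Hamiltonian matrices $\ii X_n$ and elements $W_n\in\mathcal G$ such that
\[
U_n=Ue^{X_0}W_0\cdots e^{X_{n-1}}W_{n-1}
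\]
conjugates $\hat K$ to $\oD+\Lambda_n+R_n$. With $\epsilon_n(s)=\gamma^{-1}|R_n|_s$ and $B_s=C_sM^{C(s+1)}$, the claims are
\begin{equation}\label{ind}
\begin{gathered}
\epsilon_n(0)\le N_n^{-2\tau'-2},\qquad\epsilon_n(s)\le B_s^n\epsilon_0(s)\quad(s\ge0),\\
|U_n|_1\le P,\qquad|\lambda_j^{(n)}-\lambda_j|\le\frac{\gamma}{2N_0}|j|^{-1/2}.
\end{gathered}
\end{equation}
They hold for $n=0$. Assume them up to $n$. Let $\cN$ be the set of entries of length at most $N_n$ that join different clusters. On $\cN$ the divisors of $\oD+\Lambda_n$ are at least $\gamma N_n^{-\tau'}$. For lengths up to $P^\kappa$ this follows from \eqref{short} and \eqref{ind}. For larger lengths it follows from Lemma \ref{mel}(2), applied to $U_n$. Lemma \ref{lie} gives $X_n$ and $R_n'$ with
\[
|X_n|_s\le N_n^{\tau'}\epsilon_n(s),\qquad|R_n'|_s\le C_sN_n^{\tau'}\epsilon_n(0)|R_n|_s .
\]

Write $R_n-R_n^\cN=[R_n]+R_n^>$. Here $[R_n]$ consists of the entries inside clusters, so $R_n^>$ has only entries of length greater than $N_n$. The operator $\oD+\Lambda_n+[R_n]$ is Hermitian on each cluster. We diagonalize it by $W_n\in\mathcal G$, and assign the new eigenvalues to the sites in the order of the old ones. By Lemma \ref{clu} the result has the form $\oD+\Lambda_{n+1}$. Clusters with more than one site lie in $|j|\le M^C$, so Weyl's inequality gives
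\[
|\lambda_j^{(n+1)}-\lambda_j^{(n)}|\le M^C|R_n|_0|j|^{-1/2}.
\]
Summing these bounds gives the last claim in \eqref{ind}.

The new remainder is $R_{n+1}=W_n^{-1}(R_n^>+R_n')W_n$. It satisfies $\epsilon_{n+1}(s)\le B_s\epsilon_n(s)$. If $N_0$ is a large enough power of $M$, it also satisfies
\[
\epsilon_{n+1}(0)\le M^C\big(N_n^{-s_1}B_{s_1}^n+N_n^{-3\tau'-4}\big)\le N_n^{-3\tau'-3}=N_{n+1}^{-2\tau'-2}.
\]
By interpolation,
\begin{equation}\label{Xn}
|X_n|_s\le N_n^{\tau'}\epsilon_n(0)^{1/2}\epsilon_n(2s)^{1/2}\le N_n^{-1}\big(B_{2s}^n\epsilon_0(2s)\big)^{1/2}.
\end{equation}
Write $U_{n+1}=Ue^{\tilde X_0}\cdots e^{\tilde X_n}W_0\cdots W_n$, where $\tilde X_i$ is the conjugate of $X_i$ by an element of $\mathcal G$. Since $\epsilon_0(2)\le1$, \eqref{Xn} gives $\sum|\tilde X_i|_1\le1/2$. Hence $|U_{n+1}|_1\le P$, and the induction is complete.

\emph{Convergence.} By \eqref{Xn}, $\sum_n|\tilde X_n|_s<\infty$ for every $s$, and likewise $|R_n|_s\to0$. Since $\mathcal G$ is compact, $W_0\cdots W_n$ has a convergent subsequence. Along it $U_n$ converges in every norm. We pass to the limit in $\hat KU_n=U_n(\oD+\Lambda_n+R_n)$.
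\end{proof}

\subsection{Resonant normal form}
Suppose that $m_0+m_2\ne0$. Then $R$ is not small, and we have to construct the matrix $U$ of Proposition \ref{kam}. The construction depends on an integer $q$, the number of normal form steps.

We say that a statement holds \emph{eventually} if, for every sufficiently large $q$, it holds whenever $s_*$ is large and $\ep$ is small in terms of $q$. This is meant uniformly in $a_0,a_2$ and $\omega\in\cO_\infty$. Finitely many such statements eventually hold together. All statements in the construction are understood in this sense. Only finitely many of them are used in the end, and this fixes $q$, $s_*$ and the upper bound for $\gamma$.

\begin{defi}
A matrix $A$ is \emph{moderate} if there is $C$, independent of $q$ and $s$, such that for each $s$ eventually $|A|_s\le\ep^{-C(s+1)}$. It is \emph{negligible} if for all $s$ and $b$ eventually $|A|_s\le\ep^b$. We write $A\equiv B$ if $A-B$ is negligible. Negligible numbers are defined in the same way.
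\end{defi}

Products of moderate matrices are moderate, and the product of a moderate and a negligible matrix is negligible. If $A$ is moderate, its entries of length greater than $\ep^{-C-1}$ form a negligible matrix. For matrices supported in $|j|,|k|\le\ep^{-C}$ one may use the $C^s(\T^\nu)$ norms in both definitions.

Let $\Pi_0$ be the projection on $|j|\le N^{\nu+4}$.

\begin{lemma}[Resonant normal form]\label{nf}
There are Hamiltonian matrices $\ii X$ and $Z$, supported in $|j|,|k|<2J_2$ and on lengths at most $N$, with the following properties.

{\rm(1)} $Z$ and $e^{\pm X}$ are moderate, $\|e^{\pm X}\|\le2$, and $e^{-X}K^\chi e^X\equiv K_0+Z$. Moreover $Z_j^k(l)=0$ unless $|\omega\cdot l+d_j-d_k|\le2\eta$.

{\rm(2)} $|Z_j^k(l)|\le|V_j^k(l)|+\ep^{5/4}$ for $|k|\le N^{\nu+4}$.

{\rm(3)} There is a unitary $Y$ preserving classes such that each of
\[
|(e^X-I)\Pi_0|_1,\qquad\||D|(e^X-I)\Pi_0\|,\qquad\||D|(e^X-Y)\|
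\]
is at most $\ep^{1/14}$.
\end{lemma}

\begin{proof}
\emph{Symbols.} Let $\varrho(k)=1+|k|/J_0$. Write $A(l,h;k)=A_{k+h}^k(l)$, with value $0$ if an index vanishes. Let $\nabla$ be the difference operator in $k$. We say that $A\in\cS(a)$ if $A$ is supported on lengths at most $N$ and
\[
|\nabla^nA(l,h;k)|\le C_{n,q}\,a\,\varrho(k)^{1-n}\qquad(n\ge0).
\]
The entry $[A,B](l,h;k)$ is the sum, over $(l_1,h_1)+(l_2,h_2)=(l,h)$, of
\begin{multline*}
\big(A(l_1,h_1;k+h_2)-A(l_1,h_1;k)\big)B(l_2,h_2;k)\\
-\big(B(l_2,h_2;k+h_1)-B(l_2,h_2;k)\big)A(l_1,h_1;k).
\end{multline*}
Since $N\le J_0$, the discrete Leibniz rule gives
\begin{equation}\label{comm}
A\in\cS(a),\ B\in\cS(b)\quad\Longrightarrow\quad[A,B]\in\cS(abN^{\nu+2}),
\end{equation}
as long as all lengths stay below $N$.

Let $\Delta=\omega\cdot l+d_{k+h}-d_k$. For $n\ge1$, $|h|\le N$ and $|k|\ge J_0$, \eqref{dj} gives
\[
|\partial_k^n\Delta|\le C_nN|k|^{-2-n}\le C_n\eta\,\varrho(k)^{-n},
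\]
because $NJ_0^{-3}\le\eta$. Hence, if $g$ and all its derivatives are bounded, multiplication of the entries by $g(\Delta/\eta)$ preserves $\cS(a)$. For $|k|\le2J_0$ this needs only the boundedness of $g$.

\emph{The recursion.} Let $V_1$ consist of the entries of $K^\chi-K_0$ of length at most $\sqrt N$. By \eqref{V}, $K^\chi\equiv K_0+V_1$. By \eqref{K}, the entries of $V_1$ are $O(\ep J_0)$ for $|k|\le2J_0$, and their $n$-th derivatives in $k$ are $O(\ep|k|^{1-n})$ for $|k|\ge J_0$. So $V_1\in\cS(\ep^{3/4})$.

We look for $X=X_1+\dots+X_q$. Give $V_1$ degree $1$ and $X_n$ degree $n$, and write $\ad B=[B,X]$. In the expansion
\[
e^{-X}(K_0+V_1)e^X=K_0+\sum_{r\ge0}\ad^r\Big(\frac{V_1}{r!}+\frac{[K_0,X]}{(r+1)!}\Big)
\]
the term of degree $n\le q$ is $[K_0,X_n]+F_n$. Here $F_1=V_1$. For $n\ge2$, $F_n$ is a combination of iterated commutators of $V_1$ or $[K_0,X_i]$ with matrices $X_{i'}$, where $i,i'<n$. Define, entry by entry,
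\[
Z_n=\chi(\Delta/\eta)F_n,\qquad X_n=-\frac{1-\chi(\Delta/\eta)}{\Delta}F_n,\qquad Z=Z_1+\dots+Z_q .
\]
Then $[K_0,X_n]=Z_n-F_n$, and $Z_n,\ii X_n$ are Hamiltonian. Terms of degree $n$ are supported in $|j|,|k|<2J_2$ and on lengths at most $n\sqrt N$. By \eqref{comm} and induction,
\[
F_n,\ Z_n,\ \eta X_n\in\cS(\ep^{3/4}\zeta^{n-1}),\qquad\zeta=\ep^{3/4}\eta^{-1}N^{\nu+2}\le\ep^{1/13}.
\]
In particular $X$ and $Z$ are moderate. The entries of $X$ with $|k|\le J_0$ are $O(\ep^{1/12})$, so
\begin{equation}\label{Xlow}
|X\,1_{|j|\le2N^{\nu+4}}|_1\le\ep^{1/13}.
\end{equation}

\emph{Proof of} (1). Write $X=X'+X''$ with $X'=\sum P_\alpha XP_\alpha$. The matrix $X'(\vp)$ is skew-Hermitian. The matrix $X''$ is supported in $|j|,|k|\le N+j_0$, and $\|X''\|\le\ep^{1/13}$. Therefore $\|e^{tX(\vp)}\|\le2$ for $|t|\le1$. Duhamel's formula for the $\vp$-derivatives then shows that $e^{tX}$ is moderate.

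Apply Taylor's formula of order $q$ to $e^{-tX}(K_0+V_1)e^{tX}$. At $t=1$, the difference from $K_0+Z$ consists of finitely many terms of degree greater than $q$, some of them conjugated by $e^{tX}$ and integrated. These terms lie in $\cS(\zeta^q)$ and are supported in $|j|,|k|<2J_2$. So they are negligible.

\emph{Proof of} (2). The entries of $Z_1$ are bounded by those of $V$. For $|k|\le N^{\nu+4}$, the recursion involves only entries of $V$ with indices at most $2N^{\nu+4}$, and these are $O(\ep N^{\nu+4})$. So the corresponding entries of $Z_n$ are at most $C_q\ep^n\eta^{1-n}N^{Cn}$. Their sum over $n\ge2$ is at most $\ep^{5/4}$.

\emph{Proof of} (3). For fixed $n$, \eqref{Xlow} gives $|X^n\Pi_0|_1\le\ep^{n/13}$. Since $e^{tX}$ is moderate, Taylor's formula of a large fixed order gives $|(e^{tX}-I)\Pi_0|_1\le2\ep^{1/13}$. Using $|j|\le|k|(1+|j-k|)$, we obtain
\[
\||D|(e^{tX}-I)\Pi_0\|\le2N^{\nu+4}\ep^{1/13}.
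\]
Finally take $Y=e^{X'}$ and use $e^X-Y=\int_0^1e^{tX}\Pi_0X''e^{(1-t)X'}dt$.
\end{proof}

By Lemma \ref{nf}(3), if $G-I=\Pi_0(G-I)\Pi_0$ and $\||D|(G-I)\|\le\theta_0/4$, then
\begin{equation}\label{pure}
\||D|(e^XG-Y)\|\le\theta_0/2 .
\end{equation}
In particular $e^XGv$ is pure of class $\alpha$ for every unit vector $v=P_\alpha v$.

We call $(l,j,k)$ an \emph{edge} if $0<|(l,j-k)|\le N$ and $|\omega\cdot l+d_j-d_k|\le2\eta$. It connects the sites $(l+l',j)$ and $(l',k)$. The off-diagonal entries of $Z$ lie on edges. We next remove those that join different classes. Each of them is treated at the scale of its own length, so that no power of $N$ enters the measure estimate.

\begin{lemma}\label{early}
Let $m_0+m_2\ne0$ and $\omega\in\cO_\infty$. There is a moderate symplectic $G$ such that $G^{-1}(K_0+Z)G$ preserves classes and
\[
G-I=\Pi_0(G-I)\Pi_0,\qquad\||D|(G-I)\|\le\theta_0/4 .
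\]
Its off-diagonal entries join only sites that are connected by a chain of edges.
\end{lemma}

\begin{proof}
If no edge joins different classes, take $G=I$. Otherwise let $(l,j,k)$ be such an edge. By \eqref{sep}, $|\omega\cdot l|\ge c$. We claim that
\begin{equation}\label{novert}
|\omega\cdot l'|>\bar N\eta\qquad\text{for }0<|l'|\le\bar N .
\end{equation}
If $l'$ is independent of $l$, this follows from $\omega\in\cO_4$, with $h'=0$. If $l'$ is parallel to $l$, then $|\omega\cdot l'|\ge c/N$.

\emph{Gaps between edges.} Fix $(l,h)$ with $h\ne0$, and consider the edges $(l,k+h,k)$ with $|k|\le3N^{\nu+3}$. The numbers
\[
\frac{k+h}{1+(k+h)^2}-\frac k{1+k^2}
\]
are rational, with denominators at most $CN^{4\nu+12}$. For two such edges they differ by at most $4\eta/|m_0+m_2|$, so they are equal. As a function of $k$, this expression is rational of degree four. So there are at most four such edges.

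Let $Q_*>j_0$ be a large constant and let $Q_*\le Q\le N$. In the above range of $k$ there are at most $4(2Q+1)^{\nu+1}$ edges of length at most $Q$ with $h\ne0$. Each of them spans at most $Q$ values of $|j|$. Hence there is an integer $k(Q)\in[Q^{\nu+3},2Q^{\nu+3}]$ such that no edge of length at most $Q$ joins $\{|j|\le k(Q)\}$ to its complement.

\emph{Scales.} Choose $Q_0,\dots,Q_{\bar n}$ with $Q_{n+1}=Q_n^2$, $Q_{\bar n}=N$ and $Q_*\le Q_0<Q_*^2$. Put $k_n=k(Q_n)$; this sequence is increasing. An \emph{$n$-cluster} is a $(Q_n,2\eta)$-cluster of $K_0$ in $\{|j|\le k_n\}$. By \eqref{novert} and Lemma \ref{clu}, it has at most $4Q_n^{\nu+3}$ sites, and one of its translates lies in $|p|\le4Q_n^{\nu+4}$. Each $n$-cluster is contained in an $(n+1)$-cluster.

Let $Z^{(0)}=0$. For $n\ge1$, let $Z^{(n)}$ consist of the entries of $Z$ of length at most $Q_n$. It leaves each $n$-cluster invariant, and it preserves classes on $\{|j|>k_n\}$. Put $b=(\nu+4)\tau_2+2\nu+7$. By \eqref{V} and Lemma \ref{nf}(2), for $n<n'\le\bar n$,
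\begin{equation}\label{tail}
\|(Z^{(n')}-Z^{(n)})1_{|j|\le k_{n+1}}\|\le C\ep Q_{n+1}^{-b}.
\end{equation}
Here we used $\ep^{1/4}N^{\nu+1+b}\le1$. For $n=0$ we also used $Q_1\le Q_*^4$.

\emph{Induction.} We construct symplectic matrices $G_n$, starting from $G_0=I$, with these properties:
\begin{itemize}
\item $G_n$ leaves each $n$-cluster invariant and is the identity on $\{|j|>k_n\}$;
\item $A_n=G_n^{-1}(K_0+Z^{(n)})G_n$ preserves classes;
\item $\||D|(G_n-I)\|\le C\theta\sum_{i\le n}Q_i^{-1}\le\theta_0/4$.
\end{itemize}
Given $G_n$, write $Q=Q_{n+1}$, and take an $(n+1)$-cluster in $|p|\le4Q^{\nu+4}$. On this cluster $A_n$ is Hermitian. Let $v$ be a unit eigenvector supported in one class, with eigenvalue $\lambda$. By \eqref{pure}, the vector $u=e^XG_nv$ is pure. By Lemma \ref{nf} and \eqref{tail},
\[
\mm_0(u)\le CQ^{\nu+4},\qquad\|(K^\chi-\lambda)u\|\le C\theta\gamma Q^{-b}.
\]
For small $\theta$, \eqref{gap} shows that the spectra of $A_n$ on different classes of this cluster are at distance at least $c\gamma Q^{-(\nu+4)\tau_2}$.

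On each $(n+1)$-cluster, apply Lemma \ref{riesz} with $B=G_n^{-1}(Z^{(n+1)}-Z^{(n)})G_n$. This gives a symplectic $G'$, equal to the identity on $\{|j|>k_{n+1}\}$, with $\|G'-I\|\le C\theta Q^{-\nu-4}$. Put $G_{n+1}=G_nG'$. Then $\||D|(G_{n+1}-G_n)\|\le C\theta/Q$, and $G_{n+1}$ has the three properties. The constants here do not depend on $n$ or $q$.

Take $G=G_{\bar n}$. It is moderate because the clusters have diameter at most $4N^{\nu+4}$.
\end{proof}

\begin{prop}\label{trunc}
Let $m_0+m_2\ne0$ and $\omega\in\cO_\infty$. On the modes $|j|<2J_2$ there are a moderate symplectic $\Phi$ and a moderate $\Lambda'$ such that
\[
\Phi^{-1}K^\chi\Phi\equiv\oD+\Lambda' .
\]
Moreover $\||D|(\Phi-Y')\|\le\theta_0/2$ for a unitary $Y'$ that preserves classes.
\end{prop}

\begin{proof}
Write $G^{-1}(K_0+Z)G=\oD+H'(\vp)$. The matrix $H'$ is moderate, preserves classes and is Hermitian.

Consider the graph on $\{0<|j|<2J_2\}$ in which each edge $(l,j,k)$ joins $j$ to $k$ and carries the label $l$. Loops are allowed. An edge with label $0$ has $d_j=d_k$ and $|j|,|k|\le j_0$. Suppose that two edges with nonzero labels share a vertex, or are joined by a path of edges with label $0$. Then they give a solution of \eqref{O4}, so their labels are parallel. Consequently, on each connected component, all labels are multiples of one vector $l_0\in\Z^\nu$ with $0<|l_0|\le N$.

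Thus $H'$ is a direct sum of Hermitian blocks, one for each component and class, and each block depends on a single angle $\vartheta=l_0\cdot\vp$. By \eqref{O1}, $a=\omega\cdot l_0$ satisfies $|a|\ge\ep^2$. On a block with $\sigma=1$, solve
\[
S'(\vartheta)=-\ii a^{-1}H'(\vartheta)S(\vartheta),\qquad S(0)=I .
\]
The solution is unitary. Write $S(2\pi)=e^{-2\pi\ii B}$ with $B$ Hermitian and $\|B\|\le1$. Let $S_0$ be a unitary matrix that diagonalizes $B$. Then
\[
W=S(\vartheta)e^{\ii\vartheta B}S_0
\]
is unitary and $2\pi$-periodic, and it conjugates $\oD+H'$ to $\oD+aS_0^{-1}BS_0$. Differentiating the equation for $S$ shows that $W$ is moderate. On the blocks with $\sigma=-1$, define $W$ by reflection. Take $\Phi=e^XGW$ and $Y'=YW$, and use \eqref{pure}.
\end{proof}

\subsection{Diagonalization theorem}

\begin{thm}[Diagonalization]\label{dia}
For $\omega\in\cO_\infty$ there is a smooth symplectic $U_\infty$ such that $U_\infty^{-1}\hat KU_\infty=\oD+\Lambda_\infty$.
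\end{thm}

\begin{proof}
Suppose first that $m_0+m_2=0$. Apply Proposition \ref{kam} with $U=I$, $\lambda_j=mj$ and $M=M_0=C_0$. By \eqref{R1}, $|R|_{s_1}\le C\theta\gamma$, which gives \eqref{k1} for small $\theta$. Condition \eqref{k2} follows from \eqref{O1}.

Now let $m_0+m_2\ne0$. We diagonalize the high modes of $\hat K$ directly, and the low modes by comparison with $K^\chi$.

\emph{Step 1: high modes.} Let $R^{\rm lo}$ consist of the entries of $R$ with $|j|,|k|\le J_1/2$. By \eqref{R1}, $|R-R^{\rm lo}|_s\le C_s\ep^3$. Let
\[
\cN=\{(l,j,k):\ 0<|(l,j-k)|\le N,\ \max\{|j|,|k|\}>J_1\}.
\]
On $\cN$ the divisors of $\oD+mD$ are at least $\ep^{3/2}$, by \eqref{O1}. Apply Lemma \ref{lie} $q$ times to $\hat K-R^{\rm lo}$, always with $\Lambda=mD$ and this $\cN$. At each step the perturbation stays $O(\ep^3)$ in $|\cdot|_s$, and the norm of its part on $\cN$ is multiplied by at most $C_s\ep^{3/2}\le\ep$.

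The generators are supported in $|j|,|k|>J_1-N$. So they commute with $R^{\rm lo}$ and preserve classes. The entries of length greater than $N$ are negligible. We obtain a smooth symplectic $\Psi$ that preserves classes, is the identity on $|j|\le J_1/2$, and satisfies $|\Psi|_s\le2$ and
\begin{equation}\label{split}
\Psi^{-1}\hat K\Psi\equiv\oD+\big(H_1(\vp)\oplus\Lambda''\big).
\end{equation}
Here $H_1$ is moderate and acts on $|j|\le J_1$. The matrix $\Lambda''$ acts on $|j|>J_1$, and $|\lambda''_j-mj|\le|j|^{-1/2}$.

\emph{Step 2: embedding the low modes.} Let $\iota$ be the inclusion of the modes $|j|\le J_1$. A matrix with columns indexed by $|k|\le J_1$ is negligible exactly when its columns are uniformly negligible in every Sobolev norm on $\T^{\nu+1}$. This property is preserved under left multiplication by $\cA$, $K$ and $K^\chi$. By \eqref{A1},
\[
\||D|^s\partial_\vp^\mu(\cA\Psi\iota)\|\le C_{s,\mu}J_1^{s+|\mu|}.
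\]
Since $J_1=\ep J_2$, the matrix $F_0=1_{|j|\le J_2/2}\cA\Psi\iota$ is moderate and $F_0\equiv\cA\Psi\iota$. The entries of $K-K^\chi$ with $|k|\le J_2/2$ have length at least $J_2/2$. So $(K-K^\chi)F_0\equiv0$ by \eqref{V}. Therefore the real, moderate, rectangular matrix $F=\Phi^{-1}F_0$ satisfies
\begin{equation}\label{F}
(\oD+\Lambda')F\equiv F(\oD+H_1),\qquad F^\dagger F\equiv I .
\end{equation}

\emph{Step 3: the range of $F$.} Put $\Pi=FF^\dagger$. By \eqref{F} and its adjoint, $\Pi^2\equiv\Pi$ and $[\oD+\Lambda',\Pi]\equiv0$. Define the negligible number
\[
\rho=\big|[\oD+\Lambda',\Pi]\big|_0^{1/2}.
\]
Choose $r=\ep^{-C}$ such that the entries of $\Pi$ of length greater than $r$ are negligible. Take the $(r,\rho)$-clusters of $\oD+\Lambda'$ in $|j|<2J_2$. Since $\rho$ is negligible, Lemma \ref{clu} applies by \eqref{O1}.

For $|p|\le r+2J_2$, the vectors $\Phi e_p$ are pure and have moments at most $\ep^{-C}$. They are eigenvectors of $K^\chi$ up to negligible errors. By \eqref{gap}, linked sites are in the same class. So each cluster lies in one class.

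An entry of $\Pi$ that joins sites with $|E_p-E_{p'}|>\rho$ is at most $\rho$ in modulus. Hence $\Pi\equiv\Pi'$, where $\Pi'$ consists of the entries inside clusters. On each cluster $\Pi'$ is Hermitian, and its eigenvalues are negligibly close to $0$ or $1$. Diagonalize it by a symplectic $W'$ as in Lemma \ref{clu}(2). This $W'$ is moderate and preserves classes. It commutes with $\oD+\Lambda'$ up to a negligible error, by Lemma \ref{clu}(1).

Replace $\Phi$ by $\Phi W'$. Proposition \ref{trunc} and \eqref{F} remain true, and now $FF^\dagger\equiv1_{\mathcal I}$ for a symmetric set of modes $\mathcal I$. Let $F_1$ consist of the rows of $F$ in $\mathcal I$. From $F\equiv FF^\dagger F\equiv1_{\mathcal I}F$ we get
\[
F_1^\dagger F_1\equiv I,\qquad F_1F_1^\dagger\equiv I .
\]
So $F_1(\vp)$ is a square matrix. Identify $\{0<|j|\le J_1\}$ with $\mathcal I$ by the increasing bijection $j\mapsto j^*$, which is odd and preserves signs. The matrix
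\[
U_1=F_1^\dagger(F_1F_1^\dagger)^{-1/2}
\]
is smooth, moderate and symplectic. By \eqref{split} and \eqref{F}, $U=\Psi(U_1\oplus I)$ satisfies
\[
U^{-1}\hat KU\equiv\oD+\Lambda,\qquad\lambda_j=\lambda'_{j^*}\ \ (|j|\le J_1),\qquad\lambda_j=\lambda''_j\ \ (|j|>J_1).
\]

\emph{Step 4: the hypotheses of Proposition \ref{kam}.} Since $U$ and $\Lambda'$ are moderate, the first two bounds in \eqref{k1} hold with some $M=\ep^{-C}\ge M_0$. The exponent $C$ does not depend on $q$. So the third bound holds eventually.

We claim that $\cA Ue_{(l,j)}$ is pure, of a class with sign $\sigma_j$. For $|j|\le J_1$ it differs negligibly from $\Phi FF^\dagger e_{(l,j^*)}$, hence from $\Phi e_{(l,j^*)}$, and the claim follows from Proposition \ref{trunc}. For $|j|>J_1$, the unit vector $\Psi e_{(l,j)}$ is supported in the class $\alpha$ of $j$ and on modes above $J_1/2$. By \eqref{A2}, $u=\cA\Psi e_{(l,j)}$ satisfies $\||D|^{1/2}(I-P_\alpha)u\|\le C/J_1$. Since $|[u,u]|=1$, its norm is close to $1$. This proves the claim.

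Let $jk<0$ and $|(l,j-k)|\le M^\kappa$. Then $|j|,|k|\le M^\kappa$. The vectors $\cA Ue_{(l,j)}$ and $\cA Ue_{(0,k)}$ are pure, of different classes, with moments at most $CM^{\kappa+1}$. They are eigenvectors of $K$ up to negligible errors. Now \eqref{gap}, with $Q=\lfloor M^{\kappa+2}\rfloor$, gives \eqref{k2}. Proposition \ref{kam} completes the proof.
\end{proof}

\section{Measure estimates}

The sets $\cO_1$ and $\cO_4$ are Borel. The sets $\cO_1\setminus\cO_2$ and $\Omega\setminus\cO_3$ are relatively open in $\cO_1$ and $\Omega$, because resonance is defined by strict inequalities. So $\cO_\infty$ is Borel.

\begin{lemma}\label{m1}
$|\Omega\setminus\cO_1|+|\Omega\setminus\cO_4|\le C\gamma$.
\end{lemma}

\begin{proof}
We have $|m|\ge|m_2|/2$ and $\Lip m\le C\theta$. If the inequality in \eqref{O1} fails, then $l\ne0$ and $|j|\le C|l|$. In that case $\omega\cdot l+m(\omega)j$ increases at rate at least $c$ in the direction $l$. So the failure set has measure at most $C\gamma|(l,j)|^{-\tau}$, and these bounds are summable.

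For $\cO_4$, fix $l,l',h,h'$ and consider the points $(d_{k+h}-d_k,\,d_{k+h'}-d_k)\in\R^2$. At most $CJ_0$ of them have $|k|\le J_0$. By \eqref{dj}, the others lie on two curves of length at most $C\bar NJ_0^{-2}$. So all of them are covered by $C(J_0+J_0^{-2}\eta^{-1})\le C\ep^{-1/4}$ squares of side $\bar N\eta$.

Some $2\times2$ minor of $(l,l')$ is a nonzero integer. So each square accounts for a set of $\omega$ of measure at most $C\bar N^2\eta^2$. Summing over $l,l',h,h'$ gives
\[
|\Omega\setminus\cO_4|\le C\bar N^{2\nu+4}\ep^{13/12}\le C\ep .\qedhere
\]
\end{proof}

For $\cO_2$ and $\cO_3$ we use the following observation.

\begin{lemma}\label{rank}
Let $v_1,\dots,v_n$ and $\mathsf w$ be functions on a countable set $S$, and put
\[
\mathsf G_{ii'}=\sum_{x\in S}\mathsf w(x)v_i(x)\overline{v_{i'}(x)} .
\]
Assume that $|\mathsf G_{ii}|=1$. Assume also that $\sum_{x\notin S'}|\mathsf w||v_i|^2\le1/100$ for all $i$, where $S'$ has at most $n/2$ elements. Then the off-diagonal part of $\mathsf G$ is at distance greater than $1/2$, in operator norm, from every matrix of rank at most $n/10$.
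\end{lemma}

\begin{proof}
The sum over $S'$ gives a matrix of rank at most $n/2$. The sum over the complement has trace norm at most $n/100$, so it is within $1/10$ of a matrix of rank at most $n/10$. If the conclusion failed, the unitary matrix $\diag\mathsf G_{ii}$ would be within $3/5$ of a singular matrix. This is impossible.
\end{proof}

We shall take $S=\Gamma\times\Gamma$. On $\ell^2(S)$ we define $[\cdot,\cdot]$ by $\sigma\otimes\sigma$, and we put $\tilde A=A\otimes I-I\otimes A$. Suppose that $A_i^\dagger=A_i$, and that $u_i,u_i'$ are $\rho$-resonant for $A_i$, with norms at most $P$. Suppose also that these vectors lie in the domains of all the $A_i$. Then $v_i=u_i\otimes u_i'$ satisfies $\|\tilde A_iv_i\|\le2\rho P$. Consequently
\begin{equation}\label{orth}
\big|[(\tilde A_i-\tilde A_{i'})v_i,v_{i'}]\big|=\big|[\tilde A_iv_i,v_{i'}]-[v_i,\tilde A_{i'}v_{i'}]\big|\le4\rho P^3 .
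\end{equation}

\begin{lemma}\label{m2}
If $C_0$ is large, then $|\cO_1\setminus\cO_2|\le C\gamma$.
\end{lemma}

\begin{proof}
Take $C_0$ larger than the constant in \eqref{R2}. Fix $p=(l,j)$ and $p'=(0,k)$ as in the definition of $\cO_2$. Put $P=r^{1/\kappa}\ge M_0$ and $\rho=\gamma r^{-\tau_1}$. Let $\mathcal B$ be the set of $\omega\in\cO_1$ that violate the condition for this pair.

For $\omega\in\mathcal B$, \eqref{O2} and \eqref{R2} give $\|(\hat K-\omega\cdot l-mj)u\|\le CP^2$, and similarly for $u'$. Since $\|u\|,\|u'\|\ge1$, it follows that $|\omega\cdot l+m(j-k)|\le CP^2$. Thus $|l|\ge cr$ if $\mathcal B\ne\emptyset$.

Let $e$ be the Euclidean unit vector in the direction $l$. Let $S'$ be the product of the balls of radius $20P^2$ about $p$ and $p'$, and put $n=2\,\#S'\le CP^{4\nu+4}$. Suppose that a line contains points $\omega_0+t_ie\in\mathcal B$, $1\le i\le n$, with $|t_i-t_{i'}|\ge\rho$ for $i\ne i'$. Let $A_i$ be $\hat K$ at these points, and let $v_i=u_i\otimes u_i'$. By \eqref{O2} and \eqref{R2},
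\[
\frac{\tilde A_i-\tilde A_{i'}}{t_i-t_{i'}}v_i=\big(e\cdot l+m_{ii'}(j-k)\big)v_i+O(P^3).
\]
Here $m_{ii'}$ is a difference quotient of $m$, so $|m_{ii'}|\le C\theta$. The scalar factor is therefore at least $cr$. By \eqref{orth},
\[
|[v_i,v_{i'}]|\le CP^5/r\qquad(i\ne i').
\]
So the off-diagonal part of the matrix $([v_i,v_{i'}])$ has norm at most $CnP^{5-\kappa}\le C/P\le1/2$. Its diagonal entries have modulus $1$, and $\sum_{x\notin S'}|v_i|^2\le2P^4/(20P^2)^2$. This contradicts Lemma \ref{rank}.

Hence $\mathcal B$ meets each such line in a set of measure at most $2n\rho$, and $|\mathcal B|\le C\gamma r^{1-\tau_1}$. There are at most $Cr^{\nu+2\tau+1}=Cr^{3\nu+7}$ pairs with a given $r$. The total measure is at most $C\gamma\sum r^{-2}$.
\end{proof}

For $\cO_3$ the transversality need not be large, and a bound on the individual entries is not enough. We use the following matrix form of a theorem of Caspers, Potapov, Sukochev and Zanin.

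\begin{prop}[{\cite[Theorem 1.2]{CPSZ}}]\label{cpsz}
Let $t_1,\dots,t_n$ be distinct real numbers, let $f:\R\to\mathbb C$ be Lipschitz, and let $Y$ be an $n\times n$ matrix with trace norm $\|Y\|_{\rm tr}$. Consider the matrix with zero diagonal and off-diagonal entries
\[
\frac{f(t_i)-f(t_{i'})}{t_i-t_{i'}}Y_{ii'} .
\]
For every $y>0$ it has at most $C_{\rm abs}\Lip(f)\|Y\|_{\rm tr}/y$ singular values greater than $y$. Here $C_{\rm abs}$ is an absolute constant.
\end{prop}

\begin{lemma}\label{m3}
If $\theta_0$ and $\theta$ are small, then $|\Omega\setminus\cO_3|\le C\gamma$.
\end{lemma}

\begin{proof}
Put $\mathsf d=\diag d_j$. For a function $v$ on $\Gamma\times\Gamma$ let
\[
\tn{v}^2=\sum(|j|+|j'|)\,|v(l,j,l',j')|^2 .
\]
The form $[\tilde{\mathsf d}\,\cdot,\cdot]$ is bounded for this norm. Let $u,u'$ be pure of classes $\alpha\ne\alpha'$. Put $v=u\otimes u'$ and $v^0=P_\alpha u\otimes P_{\alpha'}u'$. Then $\tn{v-v^0}\le C\theta_0\tn{v^0}$, and \eqref{sep} gives $|[\tilde{\mathsf d}v^0,v^0]|\ge c\tn{v^0}^2$. We fix $\theta_0$ so small that
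\begin{equation}\label{def}
|[\tilde{\mathsf d}v,v]|\ge c\tn{v}^2\ge c/16 .
\end{equation}

Fix $Q$ and $K'\in\{K,K^\chi\}$. Put $\rho=\gamma Q^{-\tau_2}$, and let $\mathcal B$ be the corresponding excluded set. Parametrize a ray by $\omega=e/t$, where $e$ is a unit vector. Then $t$ stays in a fixed compact subinterval of $(0,\infty)$. By \eqref{K},
\[
A(t):=tK'(e/t)=e\cdot D_\vp+t\,\mathsf d+\sum_\xi f_\xi(t)B_\xi .
\]
Here $\xi=(l,h,i)$ with $i\in\{0,2\}$, and $f_\xi(t)=t\,\hat a_i(l,h;e/t)$, extended to $\R$ with the same Lipschitz constant. The matrix $B_\xi$ does not depend on $t$. Its only entries are $(B_\xi)_{k+h}^k(l)$, and their moduli are at most $|k(k+h)|^{1/2}$. So the forms $[\tilde B_\xi\,\cdot,\cdot]$ are uniformly bounded for $\tn{\cdot}$. By \eqref{small},
\[
\Lip f_\xi\le C\theta\pi_\xi^2,\qquad\text{where }\pi_\xi=c\langle l,h\rangle^{-\nu-2},\quad\sum_\xi\pi_\xi=\frac1{10}.
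\]

Let $S'$ be the product of two balls of radius $C_1Q^2$ about the origin, and put $n=2\,\#S'$. Suppose that $e/t_i\in\mathcal B$ for $1\le i\le n$, with $|t_i-t_{i'}|\ge C_2n\rho$ for $i\ne i'$. Let $v_i$ be the multiple of $u_i\otimes u_i'$ with $|[\tilde{\mathsf d}v_i,v_i]|=1$. By \eqref{def}, the normalizing factors and the norms $\tn{v_i}$ are bounded.

Put $\mathsf G_{ii'}=[\tilde{\mathsf d}v_i,v_{i'}]$. This is the matrix of Lemma \ref{rank} with $\mathsf w=\sigma_j\sigma_{j'}(d_j-d_{j'})$. For large $C_1$ the moment bounds give
\[
\sum_{x\notin S'}|\mathsf w||v_i|^2\le\frac{CQ^2}{C_1Q^2}\le\frac1{100}.
\]
Apply \eqref{orth} to $A_i=A(t_i)$ and divide by $t_i-t_{i'}$. For $i\ne i'$ we obtain
\[
\mathsf G_{ii'}=-\sum_\xi\frac{f_\xi(t_i)-f_\xi(t_{i'})}{t_i-t_{i'}}[\tilde B_\xi v_i,v_{i'}]+O\Big(\frac1{C_2n}\Big).
\]

The matrix $([\tilde B_\xi v_i,v_{i'}])$ has trace norm at most $C\sum_i\tn{v_i}^2\le Cn$. By Proposition \ref{cpsz}, the term with index $\xi$ is within $C\theta\pi_\xi$ of a matrix of rank at most $\pi_\xi n$. Summing over $\xi$, we find that the off-diagonal part of $\mathsf G$ is within $C\theta+C/C_2$ of a matrix of rank at most $n/10$. For small $\theta$ and large $C_2$ this contradicts Lemma \ref{rank}.

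So $\mathcal B$ meets each ray in a set of measure at most $Cn^2\rho\le C\gamma Q^{8\nu+8-\tau_2}=C\gamma Q^{-2}$. Integrate in polar coordinates and sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The measure estimate follows from Lemmas \ref{m1}, \ref{m2} and \ref{m3}. For $\omega\in\cO_\infty$, let $\Upsilon$ be $\cA U_\infty$, written in the variable $\psi$, and let $d_j^\infty$ be the entries of $\Lambda_\infty$. By Theorems \ref{reg} and \ref{dia}, $\Upsilon$ is symplectic and diagonalizes $\cL$. The boundedness of $\Upsilon^{\pm1}$ follows from \eqref{A1} and the smoothness of $U_\infty$.

The diagonal entries of the identity $\hat KU_\infty=U_\infty(\oD+\Lambda_\infty)$ give
\[
(d_j^\infty-mj)(U_\infty)_j^j(0)=(RU_\infty)_j^j(0).
\]
The right side is $O(1/|j|)$ by \eqref{R1}, and $(U_\infty)_j^j(0)\to1$. This proves the asymptotics.

Let $a_0,a_2$ be even. Then $\beta$ is odd, and the entries of $K$ and $\cA$ are real numbers. The homological equations and Lemma \ref{riesz} keep the entries real, and on clusters we diagonalize real symmetric matrices by orthogonal ones. In Proposition \ref{trunc} we have $\overline{S(\vartheta)}=S(-\vartheta)$. So the unitary matrix $S(2\pi)$ is symmetric, and $B$ and $S_0$ can be taken with real entries. Thus all entries $\Upsilon_j^k(l)$ are real. For a real operator, this means that it is reversibility preserving.
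\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor}]
Here $m_0/m_2=-3\notin\mathcal K$. By \eqref{chcoef}, $\|a_0\|_{s_*}+\|a_2\|_{s_*}\le C_f\ep$ if $\bar s=s_*+2$. Apply Theorem \ref{thm2} with $\gamma=C_f\ep/\theta$; if this number is at least $1$, there is nothing to prove. The solutions are $\psi(t)=\Upsilon(\omega t)e^{-\ii t\Lambda_\infty}\Upsilon(0)^{-1}\psi(0)$, and the corollary follows.
\end{proof}

\appendix
\section{Optimality}

In this appendix we prove Theorem \ref{thm3}. The first mechanism is the familiar instability of a resonant transport equation, see for instance \cite{RR}. The second is a collision of eigenvalues of opposite Krein signature \cite{YS}.

\begin{lemma}\label{tongue}
Let $m_0,m_2$ be arbitrary and let $a_0$ be smooth. Let $a_2=\ep\cos(l\cdot\vp+hx)$, and assume that $|\omega\cdot l+m_2h|<\ep|h|$. Then the norm of the propagator of \eqref{sys} on $H_0^1(\T)$ grows exponentially as $t\to+\infty$.
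\end{lemma}

\begin{proof}
Formula \eqref{w} does not use (H1). It turns \eqref{sys} into
\[
w_t+(m_2+a_2)w_x=-\ii R^0w
\]
on $H^1$ modulo constants, with the norm $\|w_x\|_{L^2}$. Let $\mathcal U(t)$ be the propagator. The propagator of the transport part is $w\mapsto w\circ\phi_t$, where $\phi_t$ is the inverse of the flow of $\dot x=m_2+a_2$.

The angle $y=\omega\cdot l\,t+hx$ satisfies $\dot y=\omega\cdot l+m_2h+\ep h\cos y$. This equation has an attracting equilibrium, with rate $b=(\ep^2h^2-(\omega\cdot l+m_2h)^2)^{1/2}$. Hence $\sup_x\phi_t'\ge e^{bt}$.

For smooth $g$, the sequence $w_n=n^{-1}e^{\ii nx}g(x)$ tends weakly to zero in $H^1$. The operator $R^0$ is compact on $H^1$. So Duhamel's formula and dominated convergence give $\mathcal U(t)w_n-w_n\circ\phi_t\to0$ for fixed $t$. Therefore
\[
\|\mathcal U(t)\|^2\int|g|^2dx\ge\int(\phi_t')^2|g\circ\phi_t|^2dx=\int(\phi_t'\circ\phi_t^{-1})|g|^2dx .
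\]
Concentrating $g$ near a point, we get $\|\mathcal U(t)\|^2\ge e^{bt}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
An elliptically reducible system has a propagator that is bounded on $H^1_0$ uniformly in time.

(1) Choose nonzero integers $l_1,h$ with $-m_2h/l_1\in(L,2L)$, and put $l=(l_1,0,\dots,0)$. For small $\ep$, the hypothesis of Lemma \ref{tongue} holds on a subset of $\Omega$ of measure $2\ep|h/l_1|L^{\nu-1}$.

(2) If $m_2=0$, take $g_0=0$ and $g_2=\cos x$, and apply Lemma \ref{tongue} with $(l,h)=(0,1)$.

Otherwise $d_j=d_{-k}=:E$ for some $j,k\ge1$. Take $g_2=0$ and $g_0=2\cos((j+k)x)$. The system is then autonomous, of the form $\dot z=-\ii(\diag d_j+\ep V_0)z$ with $V_0$ bounded.

The equation $d_x=E$ is the cubic $m_2x^3-Ex^2-m_0x-E=0$. The sum of its roots equals their product, so the third root is $(k-j)/(1+jk)$. This is not a nonzero integer. Thus $E$ is an isolated eigenvalue of $\diag d_j$ of multiplicity exactly two. By \eqref{K}, the compression of $V_0$ to its eigenspace is
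\[
b_jb_k\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
First order perturbation theory gives eigenvalues $E\pm\ii\ep b_jb_k+O(\ep^2)$. The eigenvectors lie in the domain of $D$, so the corresponding functions $\psi$ belong to $H_0^1$. Hence there is an exponentially growing solution for every $\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBM} P. Baldi, M. Berti, R. Montalto, \emph{KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation}, Math. Ann. 359 (2014).

\bibitem{BG} D. Bambusi, S. Graffi, \emph{Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM methods}, Comm. Math. Phys. 219 (2001).

\bibitem{BLM} D. Bambusi, B. Langella, R. Montalto, \emph{Reducibility of non-resonant transport equation on $\T^d$ with unbounded perturbations}, arXiv:1808.01504.

\bibitem{BFPT} M. Berti, R. Feola, M. Procesi, S. Terracina, \emph{Reducibility of Klein--Gordon equations with maximal order perturbations}, arXiv:2402.11377.

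\bibitem{BC} L. Biasco, L. Chierchia, \emph{Singular KAM theory}, arXiv:2309.17041.

\bibitem{CH} R. Camassa, D. D. Holm, \emph{An integrable shallow water equation with peaked solitons}, Phys. Rev. Lett. 71 (1993), 1661--1664.

\bibitem{CPSZ} M. Caspers, D. Potapov, F. Sukochev, D. Zanin, \emph{Weak type commutator and Lipschitz estimates: resolution of the Nazarov--Peller conjecture}, Amer. J. Math. 141 (2019); arXiv:1506.00778.

\bibitem{El} L. H. Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. 146 (1992).

\bibitem{EK} L. H. Eliasson, S. B. Kuksin, \emph{On reducibility of Schr\"odinger equations with quasiperiodic in time potentials}, Comm. Math. Phys. 286 (2009).

\bibitem{FGMP} R. Feola, F. Giuliani, R. Montalto, M. Procesi, \emph{Reducibility of first order linear operators on tori via Moser's theorem}, J. Funct. Anal. 276 (2019); arXiv:1801.04224.

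\bibitem{FGP1} R. Feola, F. Giuliani, M. Procesi, \emph{Reducibility for a class of weakly dispersive linear operators arising from the Degasperis Procesi equation}, arXiv:1806.06604.

\bibitem{FGP2} R. Feola, F. Giuliani, M. Procesi, \emph{Reducible KAM tori for the Degasperis--Procesi equation}, Comm. Math. Phys. 377 (2020), 1681--1759.

\bibitem{NS} S. Nag, D. Sullivan, \emph{Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. 32 (1995).

\bibitem{PS} L. Parnovski, A. V. Sobolev, \emph{Bethe--Sommerfeld conjecture for periodic operators with strong perturbations}, Invent. Math. 181 (2010).

\bibitem{RR} G. Rivi\`ere, M. T. Rotolo, \emph{Sobolev instability for perturbations of periodic transport equations}, arXiv:2510.17350.

\bibitem{WFQ} X. Wu, Y. Fu, C. Qu, \emph{Reducibility of the dispersive Camassa--Holm equation with unbounded perturbations}, arXiv:2211.06015.

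\bibitem{YS} V. A. Yakubovich, V. M. Starzhinskii, \emph{Linear differential equations with periodic coefficients}, Wiley, New York, 1975.

\end{thebibliography}

\end{document}
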